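\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{REM}[THM]{Remark}
\newcommand{\vc}{\bm}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qn}{{}_{(n)}\vc{Q}}
\newcommand{\pin}{{}_{(n)}\widehat{\vc{\pi}}^*}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A one-cycle proof of the matrix-infinite-product-form solution for upper block-Hessenberg Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

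\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Masuyama's theorem (Adv.\ Appl.\ Probab., Vol.~55, 2023) that the stationary distribution of every ergodic upper block-Hessenberg Markov chain (UBH-MC) has a matrix-infinite-product form (MIP form). The existing proof takes subsequential limits of augmented truncations and identifies them through the theory of subinvariant measures. The new proof works at a single truncation level. The maximization built into the solution makes the approximation at least as large as the stationary distribution at some state of a fixed finite set. Both vectors then dominate the normalized mean occupation of one stopped regeneration cycle. This gives an explicit $\ell_1$-error bound that tends to zero, with ergodicity as the only assumption.
\end{abstract}

\section{Introduction}\label{sec-intro}

This paper is concerned with the convergence of a matrix-product formula for the stationary distribution of a continuous-time upper block-Hessenberg Markov chain (UBH-MC). The formula and its convergence are due to Masuyama~\cite{Masu23}. Our aim is to show that the convergence has a short and direct explanation.

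We first fix the setting. For $k\in\bbZ_+=\{0,1,2,\dots\}$, let $\bbM_k=\{1,\dots,M_k\}$ be a nonempty finite set of \emph{phases}, and call $\bbL_k=\{k\}\times\bbM_k$ \emph{level} $k$. Put $\bbS=\bigcup_{k\ge0}\bbL_k$ and $\bbS_n=\bigcup_{k=0}^n\bbL_k$. A UBH-MC is a Markov chain $\{X_t;t\ge0\}$ on $\bbS$ whose generator $\vc{Q}=(q(x,y))_{x,y\in\bbS}$ is stable and conservative and has the level-wise form
\begin{equation}\label{eq-Q}
\vc{Q}=
\begin{pmatrix}
\vc{Q}_{0,0}&\vc{Q}_{0,1}&\vc{Q}_{0,2}&\cdots\\
\vc{Q}_{1,0}&\vc{Q}_{1,1}&\vc{Q}_{1,2}&\cdots\\
\vc{O}&\vc{Q}_{2,1}&\vc{Q}_{2,2}&\cdots\\
\vdots&\ddots&\ddots&\ddots
\end{pmatrix}.
\end{equation}
We assume only that the chain is ergodic, meaning irreducible and positive recurrent. The transition rates need not be bounded. The stationary distribution is written $\vc{\pi}=(\pi(x))_{x\in\bbS}=(\vc{\pi}_0,\vc{\pi}_1,\dots)$. Thus $\vc{\pi}\vc{Q}=\vc{0}$, $\vc{\pi}\vc{e}=1$ and $\vc{\pi}>\vc{0}$, where $\vc{e}$ is a column of ones. Finite vectors are padded with zeros when necessary, and $\pi(\bbA)$ stands for $\sum_{x\in\bbA}\pi(x)$, with the same convention for other vectors.

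A natural approximation to $\vc{\pi}$ is a normalized row of $(-\Qn)^{-1}$, where $\Qn$ is the restriction of $\vc{Q}$ to $\bbS_n\times\bbS_n$. If the row index stays fixed as $n\to\infty$, this is \emph{fixed-state augmentation}, whose convergence was proved by Wolf~\cite{Wolf80} in discrete time and by Infanger and Glynn~\cite{Infa22} for jump processes. For a UBH-MC, the rows in the \emph{last} level $\bbL_n$ are of special interest, because they are matrix products that can be updated recursively. However, a row index that moves with $n$ can destroy convergence (see \cite{Wolf80} and \cite[Example~1]{IGL22}).

Masuyama obtained convergent \emph{matrix-infinite-product-form (MIP-form) solutions} from the last-level rows, at first under drift and other technical conditions \cite{Masu16,Masu19}. In \cite{Masu23}, he removed those conditions by selecting a row that gives the largest normalized mass to a fixed finite set $\bbA$ of states. The proof there relies on a continuous-time version of Wolf's convergence criterion, developed in Appendix~B of that paper. We know of no other proof.

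This paper proves the theorem of \cite{Masu23} from two observations.
\begin{itemize}
\item[(i)] The selected row, once normalized, is at least $\pi(a)$ at some state $a\in\bbA$.
\item[(ii)] Any normalized row with this property is close to $\vc{\pi}$, because both vectors dominate the contribution of a regeneration cycle from $a$ that is stopped on leaving $\bbS_n$.
\end{itemize}

The ingredients have earlier sources. Observation~(i) is the pigeonhole principle applied to an averaging inequality from the proof in \cite{Masu23}, which we rederive. Behind that inequality is the convex representation of conditional stationary distributions of Courtois and Semal~\cite{Cour84} (see also \cite{Kimu20,Zhen22}). Approximating $\pi(y)/\pi(a)$ by truncation goes back to Seneta~\cite{Sene67}. The closest precedents for (ii) are the stopped-cycle arguments of Infanger and Glynn~\cite{Infa22} and Glynn and Zheng~\cite{Glyn25}, in which the re-entry state or distribution is fixed. Our contribution is to notice that (i) lets a stopped cycle control a \emph{moving} row as well, with no estimate of the time needed to reach $a$ from level $n$.

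Four sections follow. Section~\ref{sec-prelim} defines the MIP-form solution and interprets its components. Section~\ref{sec-main} contains the theorem and its new proof. Section~\ref{sec-adv} compares the two proofs, and Section~\ref{sec-concl} closes the paper.

\section{The MIP-form solution}\label{sec-prelim}

This section recalls the construction in \cite{Masu23}, keeping its notation. We begin with the recursion and the selection rule. We then state the two textbook formulas that we use, and identify the matrix products with mean occupation times.

\subsection{Definition of the approximating sequence}

Set $\vc{U}_{0,0}^*=\vc{U}_0^*=(-\vc{Q}_{0,0})^{-1}$ and, for $n\ge1$,
\begin{align}
\vc{U}_{n,n}^*&=\vc{U}_n^*=\Bigl(-\vc{Q}_{n,n}-\vc{Q}_{n,n-1}\sum_{\ell=0}^{n-1}\vc{U}_{n-1,\ell}^*\vc{Q}_{\ell,n}\Bigr)^{-1},\label{eq-rec1}\\
\vc{U}_{n,k}^*&=\vc{U}_n^*\vc{Q}_{n,n-1}\vc{U}_{n-1,k}^*,\qquad 0\le k<n.\label{eq-rec2}
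\end{align}
The inverses exist by Lemma~\ref{lem-rows} below. With $\vc{U}_m=\vc{Q}_{m+1,m}\vc{U}_m^*$, iterating \eqref{eq-rec2} gives
\begin{equation}\label{eq-prod}
\vc{U}_{n,k}^*=\vc{U}_n^*\vc{U}_{n-1}\vc{U}_{n-2}\cdots\vc{U}_k,\qquad 0\le k\le n,
\end{equation}
where the product $\vc{U}_{n-1}\cdots\vc{U}_k$ is the identity if $k=n$.

Fix a nonempty finite set $\bbK\subset\bbZ_+$, and put $K=\max\bbK$ and $\bbA=\bigcup_{k\in\bbK}\bbL_k$. For $n\ge K$, define
\[
\vc{u}_n^*=\sum_{k=0}^n\vc{U}_{n,k}^*\vc{e},\qquad
\vc{u}_{n,\bbK}^*=\sum_{k\in\bbK}\vc{U}_{n,k}^*\vc{e},\qquad
\bbI_n^+=\{j\in\bbM_n:(\vc{e}^{\top}\vc{Q}_{n+1,n})_j>0\}.
\]
The set $\bbI_n^+$ is nonempty by irreducibility, and $\vc{u}_n^*>\vc{0}$ by Lemma~\ref{lem-rows}. Choose any
\begin{equation}\label{eq-select}
j_n^*\in\argmax_{j\in\bbI_n^+}\frac{u_{n,\bbK}^*(j)}{u_n^*(j)},
\end{equation}
and let $\vc{\alpha}_n^*$ be the $1\times M_n$ unit vector with its one in position $j_n^*$. The $n$-th approximation to $\vc{\pi}$ is
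\begin{equation}\label{eq-approx}
\pin=\frac{\vc{\alpha}_n^*\,(\vc{U}_{n,0}^*,\vc{U}_{n,1}^*,\dots,\vc{U}_{n,n}^*)}{\vc{\alpha}_n^*\vc{u}_n^*}.
\end{equation}

\subsection{Interpretation by occupation times}

Write $\PP_x$ and $\EE_x$ for probability and expectation given $X_0=x$. Let $T_n=\inf\{t\ge0:X_t\notin\bbS_n\}$, and let $\tau_a$ be the first time at which the chain jumps into state $a$. Since the chain is recurrent, it makes only finitely many jumps in bounded time intervals. Since it is irreducible, it leaves the finite set $\bbS_n$ almost surely.

\begin{PROP}[Textbook formulas]\label{prop-text}\leavevmode
\begin{itemize}
\item[\rm(i)] {\rm(\cite[Theorem~2.4.3]{Lato99})} The matrix $\vc{N}_n=(-\Qn)^{-1}$ exists, and
\begin{equation}\label{eq-green}
N_n(x,y)=\EE_x\int_0^{T_n}1\{X_t=y\}\,dt,\qquad x,y\in\bbS_n.
\end{equation}
\item[\rm(ii)] {\rm(\cite[Chapter~II, Section~4]{Asmu03}, \cite[Section~3.5]{Norr97})} For every $a\in\bbS$, we have $\EE_a[\tau_a]<\infty$ and
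\begin{equation}\label{eq-cycle}
\pi(y)=\frac{1}{\EE_a[\tau_a]}\,\EE_a\int_0^{\tau_a}1\{X_t=y\}\,dt,\qquad y\in\bbS.
\end{equation}
\end{itemize}
\end{PROP}

Formula \eqref{eq-green} remains true for $y\notin\bbS_n$, both sides being zero. The row of $\vc{N}_n$ indexed by $x$ has sum $\EE_x[T_n]\in(0,\infty)$, and we denote the normalized row by $\vc{\nu}_{n,x}$:
\[
\nu_{n,x}(y)=\frac{N_n(x,y)}{\EE_x[T_n]},\qquad x\in\bbS_n,\ y\in\bbS.
\]

The next lemma is known (see \cite{Masu19,Masu23}). We include its proof, which is one block elimination.

\begin{LEM}\label{lem-rows}
The recursion \eqref{eq-rec1}--\eqref{eq-rec2} is well defined, and $(\vc{U}_{n,0}^*,\dots,\vc{U}_{n,n}^*)$ is the last block row of $\vc{N}_n$. Consequently, for $n\ge K$ and $j\in\bbM_n$,
\begin{equation}\label{eq-dict}
u_n^*(j)=\EE_{(n,j)}[T_n]>0,\qquad
\frac{u_{n,\bbK}^*(j)}{u_n^*(j)}=\nu_{n,(n,j)}(\bbA),\qquad
\pin=\vc{\nu}_{n,(n,j_n^*)}.
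\end{equation}
\end{LEM}

\begin{proof}
We use induction on $n$. The case $n=0$ is the definition. For $n\ge1$, partition
\[
-\Qn=\begin{pmatrix}\vc{N}_{n-1}^{-1}&-\vc{C}\\-\vc{B}&-\vc{Q}_{n,n}\end{pmatrix},
\]
where $\vc{B}=(\vc{O},\dots,\vc{O},\vc{Q}_{n,n-1})$ and $\vc{C}$ is the column of blocks $\vc{Q}_{0,n},\dots,\vc{Q}_{n-1,n}$. The last block row $(\vc{Y},\vc{Z})$ of $\vc{N}_n$ satisfies $(\vc{Y},\vc{Z})(-\Qn)=(\vc{O},\vc{I})$, that is,
\[
\vc{Y}=\vc{Z}\vc{B}\vc{N}_{n-1},\qquad
\vc{Z}(-\vc{Q}_{n,n}-\vc{B}\vc{N}_{n-1}\vc{C})=\vc{I}.
\]
By the induction hypothesis, $\vc{B}\vc{N}_{n-1}=\vc{Q}_{n,n-1}(\vc{U}_{n-1,0}^*,\dots,\vc{U}_{n-1,n-1}^*)$. These two equations are therefore \eqref{eq-rec2} and \eqref{eq-rec1}, respectively.
\end{proof}

\section{A new proof of convergence}\label{sec-main}

This section proves that $\pin$ converges to $\vc{\pi}$. We establish observations (i) and (ii) of the introduction as two lemmas, each for a fixed $n$, and then combine them.

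The first lemma is the only place where the selection rule is used.

\begin{LEM}\label{lem-one}
For each $n\ge K$, there is a state $a\in\bbA$ such that $\nu_{n,(n,j_n^*)}(a)\ge\pi(a)$.
\end{LEM}

\begin{proof}
The vector $\vc{\beta}=\vc{\pi}_{n+1}\vc{Q}_{n+1,n}$ is nonnegative and vanishes outside $\bbI_n^+$. By \eqref{eq-Q}, the equations $\vc{\pi}\vc{Q}=\vc{0}$ for the columns in $\bbS_n$ read
\[
(\vc{\pi}_0,\dots,\vc{\pi}_n)(-\Qn)=(\vc{0},\dots,\vc{0},\vc{\beta}).
\]
Multiplying by $\vc{N}_n$ gives $\vc{\pi}_k=\vc{\beta}\vc{U}_{n,k}^*$ for $0\le k\le n$. Put $r=\nu_{n,(n,j_n^*)}(\bbA)$. By \eqref{eq-select} and \eqref{eq-dict}, we have $u_{n,\bbK}^*(j)\le r\,u_n^*(j)$ for all $j\in\bbI_n^+$, so
\[
\pi(\bbA)=\vc{\beta}\vc{u}_{n,\bbK}^*\le r\,\vc{\beta}\vc{u}_n^*=r\,\pi(\bbS_n)\le\nu_{n,(n,j_n^*)}(\bbA).
\]
This inequality between two sums over $\bbA$ must hold for at least one term.
\end{proof}

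The second lemma turns an inequality at one state into a bound on the whole error. For $a\in\bbS_n$, let
\[
\delta_n(a)=\frac{\EE_a[(\tau_a-T_n)^+]}{\EE_a[\tau_a]},
\]
which is the share of the mean cycle length that comes after the first exit from $\bbS_n$.

\begin{LEM}\label{lem-cycle}
If $x,a\in\bbS_n$ and $\nu_{n,x}(a)\ge\pi(a)$, then $\|\vc{\nu}_{n,x}-\vc{\pi}\|_1\le2\delta_n(a)$.
\end{LEM}

\begin{proof}
Stop the cycle in \eqref{eq-cycle} at time $T_n$, and define
\[
\mu(y)=\frac{1}{\EE_a[\tau_a]}\,\EE_a\int_0^{\tau_a\wedge T_n}1\{X_t=y\}\,dt,\qquad y\in\bbS.
\]
Then $\vc{\mu}\le\vc{\pi}$ and $\vc{\mu}\vc{e}=1-\delta_n(a)$. Moreover $\mu(a)=\pi(a)$, because the cycle occupies $a$ only until its first jump, which occurs no later than $T_n$.

Now start the chain at $x$, and let $\sigma_1<\sigma_2<\cdots$ be the times at which its successive visits to $a$ begin ($\sigma_1=0$ if $x=a$). Discard the time before $\sigma_1$ in \eqref{eq-green} and apply the strong Markov property at each $\sigma_m$. This gives
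\begin{equation}\label{eq-key}
\nu_{n,x}(y)\ge\frac{1}{\EE_x[T_n]}\sum_{m\ge1}
\EE_x\Bigl[1\{\sigma_m<T_n\}\int_{\sigma_m}^{\sigma_{m+1}\wedge T_n}1\{X_t=y\}\,dt\Bigr]
=c\,\mu(y),
\end{equation}
where $c=\EE_a[\tau_a]\sum_{m\ge1}\PP_x(\sigma_m<T_n)/\EE_x[T_n]$ does not depend on $y$. For $y=a$ nothing has been discarded, so \eqref{eq-key} is an equality. Hence $c=\nu_{n,x}(a)/\pi(a)\ge1$.

The probability vectors $\vc{\nu}_{n,x}$ and $\vc{\pi}$ thus both dominate $\vc{\mu}$, and
\[
\|\vc{\nu}_{n,x}-\vc{\pi}\|_1\le\|\vc{\nu}_{n,x}-\vc{\mu}\|_1+\|\vc{\pi}-\vc{\mu}\|_1=2(1-\vc{\mu}\vc{e})=2\delta_n(a).\qedhere
\]
\end{proof}

We now obtain the main theorem of \cite[Section~3]{Masu23}, together with an error bound.

\begin{THM}\label{thm-main}
For every ergodic UBH-MC, every nonempty finite $\bbK\subset\bbZ_+$, and every choice of the phases $j_n^*$ in \eqref{eq-select},
\begin{equation}\label{eq-bound}
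\|\pin-\vc{\pi}\|_1\le2\max_{a\in\bbA}\delta_n(a),\qquad n\ge K,
\end{equation}
and the right-hand side tends to zero as $n\to\infty$. In particular, $\vc{\pi}$ has the MIP form
\begin{equation}\label{eq-MIP}
\vc{\pi}=\lim_{n\to\infty}
\left(\frac{\vc{\alpha}_n^*\vc{U}_n^*\vc{U}_{n-1}\cdots\vc{U}_k}
{\vc{\alpha}_n^*\vc{U}_n^*\sum_{\ell=0}^n\vc{U}_{n-1}\cdots\vc{U}_\ell\,\vc{e}}\right)_{0\le k\le n},
\end{equation}
where the limit is in $\ell_1$.
\end{THM}

\begin{proof}
Since $\pin=\vc{\nu}_{n,(n,j_n^*)}$, Lemmas~\ref{lem-one} and \ref{lem-cycle} give \eqref{eq-bound}. A cycle almost surely visits only finitely many states, so $(\tau_a-T_n)^+=0$ for all large $n$. This random variable is bounded by the integrable $\tau_a$, and dominated convergence gives $\delta_n(a)\to0$ for each $a$ in the finite set $\bbA$. Finally, by \eqref{eq-prod}, the vector in \eqref{eq-MIP} is $\pin$.
\end{proof}

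\begin{REM}
In \cite{Masu23}, the rule \eqref{eq-select} arises from maximizing $\vc{\alpha}\vc{u}_{n,\bbK}^*/\vc{\alpha}\vc{u}_n^*$ over probability vectors $\vc{\alpha}$ supported on $\bbI_n^+$. Every optimal $\vc{\alpha}$ is supported on the maximizers in \eqref{eq-select}. Using it in \eqref{eq-approx} produces a convex combination of vectors covered by Theorem~\ref{thm-main}, so \eqref{eq-bound} holds for it too.
\end{REM}

\begin{REM}
Inequality \eqref{eq-key} is a form of the familiar Green function inequality $N_n(x,y)N_n(a,a)\ge N_n(x,a)N_n(a,y)$. The vector $\vc{\mu}$ is $\pi(a)$ times the truncation ratio $N_n(a,\cdot)/N_n(a,a)$, whose discrete-time version is the approximation of \cite{Sene67} mentioned in the introduction.
\end{REM}

\section{Advantages of the new proof}\label{sec-adv}

This section compares the two proofs. We first list the steps that are no longer needed, and then record what else the new argument gives.

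Both proofs use the identification in Lemma~\ref{lem-rows} and the averaging inequality in Lemma~\ref{lem-one}. From there, the proof in \cite{Masu23} has four further steps.
\begin{itemize}
\item[(a)] It regards $\pin$ as a stationary distribution of an augmented generator that converges entrywise to $\vc{Q}$.
\item[(b)] It shows by Fatou's lemma that lower limits along subsequences are subinvariant.
\item[(c)] It passes to the embedded chain and applies the uniqueness theory of subinvariant measures, which identifies those limits as multiples of $\vc{\pi}$.
\item[(d)] It rules out a loss of mass by contradiction, compares upper and lower limits, and upgrades pointwise convergence to convergence in $\ell_1$.
\end{itemize}
The single inequality \eqref{eq-key} replaces all four. The reason for the saving is that the usual proof of the uniqueness in (c) itself rests on a comparison with a cycle measure (see \cite[Theorem~1.7.6]{Norr97}). When that comparison is made at level $n$, before any limit is taken, there is no unknown limit to extract or identify.

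The new argument is also quantitative. The bound \eqref{eq-bound} holds at every level $n\ge K$, is nonincreasing in $n$, and does not depend on how ties in \eqref{eq-select} are broken. The existing proof gives no error bound.

Finally, the structure \eqref{eq-Q} serves only to produce the matrix products and to confine the search to the last level. The bound itself does not need it.

\begin{COR}
Let $\vc{Q}$ be any ergodic generator on a countably infinite set $\bbS$. Let $\bbS_0\subseteq\bbS_1\subseteq\cdots$ be finite sets with union $\bbS$, and let $\varnothing\ne\bbA\subseteq\bbS_0$. Define $T_n$, $\vc{N}_n$, $\vc{\nu}_{n,x}$ and $\delta_n$ as before. If $x_n$ maximizes $\nu_{n,x}(\bbA)$ over $x\in\bbS_n$, then
\[
\|\vc{\nu}_{n,x_n}-\vc{\pi}\|_1\le2\max_{a\in\bbA}\delta_n(a)\to0\qquad\text{as }n\to\infty.
\]
\end{COR}

\begin{proof}
For $x\in\bbS_n$, put $\beta(x)=\sum_{z\notin\bbS_n}\pi(z)q(z,x)\ge0$. The equations $\vc{\pi}\vc{Q}=\vc{0}$ show that $\beta(x)$ is finite and that $\pi(y)=\sum_{x\in\bbS_n}\beta(x)N_n(x,y)$ for $y\in\bbS_n$. Hence
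\[
\pi(\bbA)=\sum_{x\in\bbS_n}\beta(x)\,\EE_x[T_n]\,\nu_{n,x}(\bbA)\le\pi(\bbS_n)\,\nu_{n,x_n}(\bbA)\le\nu_{n,x_n}(\bbA),
\]
so $\nu_{n,x_n}(a)\ge\pi(a)$ for some $a\in\bbA$. The proofs of Lemma~\ref{lem-cycle} and of the limit $\delta_n(a)\to0$ did not use \eqref{eq-Q}, and they apply unchanged.
\end{proof}

\section{Concluding remarks}\label{sec-concl}

We have derived the MIP-form solution for all ergodic UBH-MCs from the pigeonhole principle and one stopped regeneration cycle. The approximating sequence is exactly that of \cite{Masu23}, so each term is still computed by finitely many operations on finitely many entries of $\vc{Q}$. The bound \eqref{eq-bound}, by contrast, involves the mean return times of the infinite chain. Turning it into a numerical stopping rule would require further information about the model, such as the Lyapunov functions used in \cite{Glyn25}.

\end{document}
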